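\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}

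\begin{document}

\title{Low-degree functions on the bilinear forms scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a real function on the $\ell\times k$ matrices over $\F$, its degree is the largest rank of a matrix in its Fourier support. Filmus and Ihringer raised the problem of describing the Boolean functions of degree one on this domain, the bilinear forms scheme.

We show that, after a change of bases, such a function depends on at most $C(q)$ rows and columns. For every $d$, we also show that a bounded function with little Fourier weight above rank $d$ is close to a decision tree of bounded depth that queries linear combinations of rows or of columns. The approximation cannot be removed: some Boolean functions of degree two on $n\times n$ matrices require depth $(1-o(1))\log_2 n$. The proof carries a local-to-global method of Luong-Le, Tran and Yang from hypergraphs to matrices, and combines it with hypercontractivity and the density Hales--Jewett theorem.
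\end{abstract}
\maketitle

\section{Introduction}

A recurring theme in the analysis of Boolean functions is that low degree forces a simple combinatorial shape. On the hypercube, Nisan and Szegedy \cite{NS94} prove that a Boolean function of degree $d$ depends on a bounded number of coordinates. Kindler and Safra \cite{KS02} give a stability version, and Dinur, Friedgut, Kindler and O'Donnell \cite{DFKO07} treat functions that are merely bounded. The theorem of Nisan and Szegedy extends to the slice \cite{FI19b,Fil23} and, with decision trees in place of juntas, to the symmetric group \cite{DFLLV21}.

For finite vector spaces, the question goes back to Cameron and Liebler \cite{CL82}. Ihringer \cite{Ihr24} classifies the Boolean functions of degree one on Grassmann graphs of large dimension, and Filmus, Li and Minzer \cite{FLM26} prove a stability version over $\mathbb F_2$. Very recently, Filmus and Ihringer \cite{FI26} obtain a structure theorem on Grassmann graphs in every fixed degree.

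We study the \emph{bilinear forms scheme} $G=\Hom(U,W)$, where $U$ and $W$ are finite-dimensional spaces over $\F$. This is the domain of the hypercontractive inequalities in \cite{EKL23,EvKL24}. Fix a nontrivial additive character $\psi$ of $\F$. Every function on $G$ has a Fourier expansion
\[
f=\sum_{A\in\Hom(W,U)}\widehat f(A)\chi_A,\qquad \chi_A(M)=\psi(\tr AM).
\]
Put $w_{>d}(f)=\sum_{\rk A>d}|\widehat f(A)|^2$. We say that $f$ has \emph{degree at most $d$} if $w_{>d}(f)=0$.

Filmus and Ihringer \cite{FI19} ask for a description of the Boolean functions of degree one on $G$ in large dimension. These are also known as Cameron--Liebler sets in bilinear forms graphs \cite{Guo21}. Ihringer \cite{Ihr24} lists the extension of his theorem to bilinear forms as an open problem. To our knowledge, no structure theorem for all such functions is known.

The Grassmann results do not transfer. The argument of \cite{FI26} starts by showing that a Boolean function of low degree is almost constant, and its authors point out that this is false for matrices. Indeed, \emph{every} function of a single column has degree at most one. Moreover, a function of a submatrix keeps its degree. So the examples on $2\times2$ matrices that come from Cameron--Liebler line classes persist in all dimensions. The natural aim is therefore to bound the number of rows and columns involved.

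\begin{definition}
A \emph{column} of $M\in G$ is a vector $Mu$ with $u\in U$, and a \emph{row} is a functional $\xi M$ with $\xi\in W^*$. A \emph{decision tree} on $G$ queries one row or one column at each inner node, and outputs a real number at each leaf.
\end{definition}

A tree of depth $s$ computes a function of degree at most $s$. Our two main results go in the opposite direction. Both hold for all $U$ and $W$.

\begin{theorem}\label{thm:one}
For every prime power $q$ there is $C=C(q)$ with the following property. If $f\colon G\to\{0,1\}$ has degree at most one, then there are subspaces $D\le U$ and $E\le W^*$ of dimension at most $C$ such that $f(M)$ is determined by the columns $Mu$, $u\in D$, and the rows $\xi M$, $\xi\in E$.
\end{theorem}

\begin{theorem}\label{thm:all}
For every prime power $q$, every $d\ge1$ and every $\eps>0$, there are $K$ and $\delta>0$ with the following property. If $f\colon G\to[-1,1]$ satisfies $w_{>d}(f)\le\delta$, then $\|f-T\|_2^2\le\eps$ for some decision tree $T$ of depth at most $K$. If $f$ is Boolean, then $T$ can be chosen Boolean.
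\end{theorem}

On the symmetric group, Boolean functions of bounded degree are computed exactly by trees of bounded depth \cite{DFLLV21}. For matrices this fails as soon as $d=2$.

\begin{proposition}\label{prop:sink}
For every $q$, there are Boolean functions of degree at most two on the $n\times n$ matrices over $\F$ that are computed by no decision tree of depth less than $(1-o(1))\log_2 n$.
\end{proposition}

\begin{itemize}
\item Thus Theorem~\ref{thm:one} does not extend to higher degree, and for $d\ge2$ the depth in Theorem~\ref{thm:all} must depend on $\eps$, even when $f$ is Boolean and $\delta=0$. We do not obtain an exact description of the Boolean functions of degree $d\ge 2$.
\item Theorem~\ref{thm:one} does not list the examples on few rows and columns. Such a list would have to include the restrictions of all Cameron--Liebler line classes, which are not classified. Our constants come from the density Hales--Jewett theorem and are very large.
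\end{itemize}

\subsection{Proof overview}
Our strategy comes from the work of Luong-Le, Tran and Yang \cite{LTY25} on relative discrepancy. They show that a hypergraph of moderate density has substantial weight on high levels, by a local-to-global argument. Low degree is inherited by substructures. A random sample of bounded size avoids any sparse exceptional set. Inside the sample, a Ramsey-type theorem produces a pattern, and on the pattern low degree is refuted by a direct calculation.

For matrices, a pattern in the values of $f$ gives no contradiction, since dense examples exist. We look for the pattern among the Fourier coefficients instead. Call $f$ regular if fixing a few rows and columns barely changes its mean. Suppose that $f$ is bounded and regular, has degree $d$, and has large variance. Restrict it to a random $m\times m$ \emph{window}. A typical rank-$d$ coefficient of the restriction has mean square of order $q^{-2dm}$. We multiply these coefficients by $q^{d(m-d)}$, and consider their sum over a pattern of $q^{2dt}$ matrices.

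The main observation is that \emph{every even moment of this sum is a polynomial in $q^m$}. For regular $f$, hypercontractivity shows that the polynomial stays bounded, so it is essentially constant. We may therefore evaluate it at the smallest admissible $m$, where the sum is plainly at most $q^{dt}$. It follows that, outside a rare exceptional event, all pattern sums are $O(q^{dt})$. On the other hand, the density Hales--Jewett theorem gives a pattern on which the coefficients are large and point in the same direction. Its sum has order $q^{2dt}$, a contradiction.

Theorem~\ref{thm:one} follows by applying this to the differences $f(M+B)-f(M)$. For Theorem~\ref{thm:all}, we show that small influences lead to regular windows, and then query influential rows and columns.

Three further ingredients have counterparts in \cite{FI26}: the use of density Hales--Jewett on Fourier coefficients, M\"obius inversion over pairs of subspaces, and a rank bound combined with Ramsey's theorem. The control of Fourier coefficients in \cite{FI26} relies on the values of the function on the whole Grassmann graph. These are not available here, and the polynomial identity above replaces them.

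\subsection{Notation and organisation}
We fix $q$ and $d$. The letter $C$ denotes a constant that depends only on $q$, $d$ and any subscripts, and may change from line to line. Expectations and norms refer to the uniform measure. We write $\Mat_m$ for the $m\times m$ matrices over $\F$, and $w\otimes\eta$ for the map $u\mapsto\eta(u)w$. For $A\in\Hom(W,U)$, let $\col A\le U$ be its image and let $\row A=\{\eta A:\eta\in U^*\}\le W^*$. We write $f^{=j}$ and $f^{\le j}$ for the parts of $f$ of rank $j$ and of rank at most $j$.

Section~\ref{sec:tools} collects the basic tools. Section~\ref{sec:patterns} shows that regular functions are almost constant, and Section~\ref{sec:influences} extends this to functions with small influences. The results above are proved in Section~\ref{sec:completion}.

\section{Zooms and windows}\label{sec:tools}

We use two kinds of restriction. A zoom fixes a few rows and columns, while a window leaves only a few of them free.

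\subsection{Zooms}
For $D\le U$ and $E\le W^*$, let
\[
G_{D,E}=\{X\in G: Xu=0\text{ and }\xi X=0\text{ for all }u\in D,\ \xi\in E\}\cong\Hom(U/D,E^\perp).
\]
A coset of $G_{D,E}$ is a \emph{$(D,E)$-zoom}, and its \emph{order} is $\dim D+\dim E$. We view a function on a zoom as a function on $\Hom(U/D,E^\perp)$, by choosing any base point. The character $\chi_A$ restricts to a unimodular multiple of $\chi_{\bar A}$, where $\bar A\colon E^\perp\to U/D$ is induced by $A$.

\begin{definition}
Let $P_{D,E}f(M)$ be the mean of $f$ on $M+G_{D,E}$. Define operators $L_{D,E}$ by
\[
P_{D,E}=\sum_{D'\le D,\ E'\le E}L_{D',E'}.
\]
A point $M$ is \emph{$\delta$-heavy} if $|L_{D,E}f(M)|\ge\delta$ for some $(D,E)\neq(0,0)$. The function $f$ is \emph{$(s,\delta)$-regular} if its mean on every zoom of order at most $s$ is within $\delta$ of $\E f$. The \emph{influence} of a nonzero $u\in U$ is
\[
\Inf_u(f)=\sum_{A:\,u\in\col A}q^{-\rk A}|\widehat f(A)|^2 .
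\]
Define $\Inf_\xi(f)$ for nonzero $\xi\in W^*$ in the same way, using $\row A$. Let $\Inf(f)$ be the largest of all these influences.
\end{definition}

The function $L_{D,E}f$ is constant on each $(D,E)$-zoom. The operator $P_{D,E}$ keeps $\chi_A$ if $A(E^\perp)\le D$, and kills it otherwise. This condition depends only on $D\cap\col A$ and $E\cap\row A$. M\"obius inversion therefore gives the following.

\begin{fact}\label{fact}
If $\rk A\le d$, then $L_{D,E}\chi_A=\lambda\chi_A$ with $|\lambda|\le C$, and $\lambda=0$ unless $D\le\col A$ and $E\le\row A$.
\end{fact}

We need the hypercontractive inequality of Evra, Kindler and Lifshitz. The case $p=4$ is due to Ellis, Kindler and Lifshitz \cite{EKL23}.

\begin{lemma}[\cite{EvKL24}]\label{lem:hyper}
Let $p\ge4$ be a power of two. Suppose that $f\colon G\to\mathbb C$ has degree at most $d$, and that the mean of $|f|^2$ is at most $\eps$ on every zoom of order at most $d$. Then
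$\|f\|_p^p\le C_p\,\eps^{p/2-1}\|f\|_2^2\le C_p\,\eps^{p/2}$.
\end{lemma}

Let $\Lambda_{D,E}$ be the projection that keeps $\chi_A$ exactly when $D\cap\col A\ne0$ or $E\cap\row A\neq0$.

\begin{lemma}\label{lem:mult}
Let $f$ have degree at most $d$. Then $\|f^{=j}\|_\infty\le C\|f\|_\infty$ for every $j$, and $\|\Lambda_{D,E}f\|_\infty\le C\|f\|_\infty$ whenever $\dim D+\dim E\le d$.
\end{lemma}

\begin{proof}
For $u\in U$, consider the operator $f\mapsto\E_{w,\eta}\,\psi(-\eta(u))f(\,\cdot+w\otimes\eta)$. It does not increase the supremum norm, and it multiplies $\chi_A$ by $q^{-\rk A}\one[u\in\col A]$. Taking $u=0$ gives the multiplier $q^{-\rk A}$. On ranks $0,\dots,d$, every function of the rank is a polynomial of degree at most $d$ in $q^{-\rk A}$. This proves the first bound, and shows that the multiplier $\one[u\in\col A]$ has norm at most $C$. The same holds for $\one[\xi\in\row A]$. Finally, $\Lambda_{D,E}$ is a polynomial in at most $C$ of these multipliers.
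\end{proof}

\begin{lemma}\label{lem:l2}
If $f\colon G\to[-1,1]$ has degree at most $d$, then $\sum_{D,E}|L_{D,E}f(M)|^2\le C$ for every $M$.
\end{lemma}

\begin{proof}
Put $c(D,E)=L_{D,E}f(M)$. For linear maps $S\colon U\to\F^a$ and $T\colon W^*\to\F^b$, we have
\begin{equation}\label{eq:lattice}
P_{\ker S,\ker T}f(M)=\sum_{D,E}c(D,E)\,\one[SD=0]\,\one[TE=0].
\end{equation}
Let $F_{ij}(S,T)$ be the part of this sum with $\dim D=i$ and $\dim E=j$. By Fact~\ref{fact}, only $i,j\le d$ occur. Append $a'$ random rows to $S$ and $b'$ random rows to $T$, and take expectations. This shows that $|\sum_{i,j}q^{-a'i-b'j}F_{ij}(S,T)|\le1$ for all $a',b'\ge0$. By interpolation, $|F_{ij}|\le C$.

Now take $a=i$ and $b=j$. For $\dim D=i$, we have $\one[SD=0]=q^{-i^2}\sum_A\chi_A(S)$, summed over $A\in\Hom(\F^i,D)$. A character with $\col A=D$ occurs for no other $D$ of dimension $i$. The same applies to $T$. By Parseval's identity,
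\[
q^{-2i^2-2j^2}\sum_{\dim D=i,\ \dim E=j}c(D,E)^2\le\E F_{ij}^2\le C.\qedhere
\]
\end{proof}

\subsection{Windows}
A \emph{random $m$-window} of $f$ is the function
\[
g(X)=f(M+RXS),\qquad X\in\Mat_m,
\]
where $M\in G$, $S\in\Hom(U,\F^m)$ and $R\in\Hom(\F^m,W)$ are independent and uniformly random. Its Fourier coefficients are
\begin{equation}\label{eq:window}
\widehat g(B)=\sum_{A:\,SAR=B}\widehat f(A)\chi_A(M).
\end{equation}
In particular, windows inherit low degree. Their joint distribution is invariant under $B\mapsto YBZ$ for $Y,Z\in\GL_m(\F)$.

\begin{lemma}\label{lem:window}
Let $g$ be a random $m$-window of $f\colon G\to[-1,1]$. Then
\begin{itemize}
\item[\rm(i)] $\Var f\le\E\Var g+2q^{-m}$;
\item[\rm(ii)] $\E\,w_{>d}(g)\le w_{>d}(f)$;
\item[\rm(iii)] $\E\Inf(g)^2\le C(\Inf(f)+q^{-m})$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:window}, $\E_M|\widehat g(B)|^2=\sum_{SAR=B}|\widehat f(A)|^2$. Part (i) follows because $\PP(SAR=0)\le2q^{-m}$ for $A\ne0$. Part (ii) follows because $\rk SAR\le\rk A$.

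For (iii), it suffices by symmetry to treat columns. For $\eta\in U^*$, let $H_\eta(M,w)=f(M)f(M+w\otimes\eta)$ and $s_f(\eta)=\E H_\eta$. Then
\[
s_f(\eta)=\sum_A|\widehat f(A)|^2\,\one[\eta A=0]=\sum_{u\in U}\iota(u)\psi(\eta(u)),
\]
where $\iota\ge0$, $\sum_u\iota(u)=\|f\|_2^2\le1$, and $\iota(u)=\Inf_u(f)$ for $u\ne0$.

Fix a nonzero $y\in(\F^m)^*$, and condition on $\eta=yS$. We have $s_g(y)=\E_{X,z}H_\eta(M+RXS,Rz)$, where $z\in\F^m$. For each $X$, the point $M+RXS$ is independent of $R$. Also, $Rz$ and $Rz'$ are independent and uniform whenever $z,z'$ are linearly independent. Hence replacing $Rz$ by a uniform $w\in W$ changes $s_g(y)$ by $Cq^{-m}$ in mean square. What remains is the mean of $\E_wH_\eta(\cdot,w)$ over the window. As in (i), using the other $m-1$ rows of $S$, it differs from $s_f(\eta)$ by at most $2q^{1-m}$ in mean square. Thus
\[
\E\,\E_y|s_g(y)-s_f(yS)|^2\le Cq^{-m}.
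\]
For $v\ne0$, the Fourier coefficients at $v$ of $s_g(y)$ and $s_f(yS)$ are $\Inf_v(g)$ and $\sum_{Su=v}\iota(u)$. Distinct $u,u'$ have the same image with probability $q^{-m}$, so
\[
\E\sum_{v\neq0}\Big(\sum_{Su=v}\iota(u)\Big)^2\le\Inf(f)+q^{-m}.
\]
Parseval's identity now gives (iii).
\end{proof}

\section{Unavoidable patterns}\label{sec:patterns}

This section proves the following statement, on which both theorems rest.

\begin{proposition}\label{prop:regular}
For every $\sigma>0$ there is $\delta>0$ such that every $(d^2,\delta)$-regular function $f\colon G\to[-1,1]$ of degree at most $d$ has $\Var f\le\sigma$.
\end{proposition}

\begin{definition}
Let $t\ge0$ and $m\ge d+t$. The \emph{standard $t$-pattern} in $\Mat_m$ consists of the $q^{2dt}$ matrices of rank $d$ that vanish outside the top left $(d+t)\times(d+t)$ block and have the identity as their top left $d\times d$ block. A \emph{$t$-pattern} is an image of this set under a map $B\mapsto YBZ$ with $Y,Z\in\GL_m(\F)$.
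\end{definition}

A $0$-pattern is a single matrix of rank $d$. We use two lemmas. The first says that patterns cannot be avoided.

\begin{lemma}\label{lem:dhj}
For all $\gamma>0$ and $t$, and all large $m$, every set containing a $\gamma$-fraction of the rank-$d$ matrices in $\Mat_m$ contains a $t$-pattern.
\end{lemma}

\begin{proof}
Consider the pairs $(x,y)$ of $m\times d$ matrices for which $xy^{\mathsf T}$ lies in the set. For large $m$, they have density at least $\gamma/2$. Reading $(x,y)$ row by row gives a word of length $m$ over the alphabet $\F^{2d}$. By the multidimensional density Hales--Jewett theorem \cite{FK91,Pol12}, these words contain a combinatorial subspace of dimension $t$.

Let $V\le\F^m$ be spanned by the indicator vectors of its $t$ wildcard sets. The subspace has the form $(x_0+V^d)\times(y_0+V^d)$, where $V^d$ denotes the matrices with all columns in $V$. Every member of $x_0+V^d$ has rank $d$, so the columns of $x_0$ are independent modulo $V$. The same holds for $y_0$. Hence the products $xy^{\mathsf T}$ form a $t$-pattern.
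\end{proof}

The second lemma bounds the sum of the Fourier coefficients over a pattern. We state it for a sequence of functions, on spaces that may vary, and $o(1)$ refers to this sequence.

\begin{lemma}\label{lem:sum}
Let $d\ge1$, and assume Proposition~\ref{prop:regular} in degree $d-1$. Consider a sequence of $(d^2,o(1))$-regular functions $f\colon G\to[-1,1]$ of degree at most $d$. Fix $t\ge0$, $m\ge d+t$ and a $t$-pattern $\mathcal P\subseteq\Mat_m$. Then, with probability $1-o(1)$, a random $m$-window $g$ satisfies
\[
\Big|q^{d(m-d)}\sum_{B\in\mathcal P}\widehat g(B)\Big|\le2q^{dt}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:regular} assuming Lemma~\ref{lem:sum}]
We use induction on $d$, the case $d=0$ being trivial. Suppose that there is a sequence of $(d^2,o(1))$-regular functions with $\Var f>\sigma$. The projection onto ranks below $d$ commutes with every $P_{D,E}$. By Lemma~\ref{lem:mult}, $f^{\le d-1}$ is therefore bounded by $C$ and $(d^2,o(1))$-regular. By induction its variance is $o(1)$, so we may assume $\|f^{=d}\|_2^2\ge\sigma/2$.

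Put $c=q^{-2d^2}\sigma/2$. Choose $t$ with $q^{dt}\sqrt{c/8}>2$, and take $m$ from Lemma~\ref{lem:dhj} with $\gamma=c/64$. For $B\in\Mat_m$ of rank $d$, let $z_B=q^{d(m-d)}\widehat g(B)$. If $A$ also has rank $d$, then factorising $A$ and $B$ through $\F^d$ shows that
\begin{equation}\label{eq:hit}
\PP(SAR=B)=|\GL_d(\F)|\,q^{-2dm}.
\end{equation}
Hence $\E|z_B|^2\ge c$.

Call a window exceptional if the bound in Lemma~\ref{lem:sum} fails for some $0$-pattern or some $t$-pattern. Since $m$ is fixed, this has probability $o(1)$. As $|z_B|\le q^{d(m-d)}$ always holds, there is a non-exceptional window in which $|z_B|^2$ has average at least $c/2$ over $B$.

In this window $|z_B|\le2$ for all $B$, so $|z_B|^2\ge c/4$ for at least a $(c/16)$-fraction of them. For some $\theta\in\{\pm1,\pm i\}$, we then have $\operatorname{Re}(\theta z_B)\ge\sqrt{c/8}$ for at least a $(c/64)$-fraction. Lemma~\ref{lem:dhj} gives a $t$-pattern $\mathcal P$ of such matrices. It satisfies
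\[
\Big|\sum_{B\in\mathcal P}z_B\Big|\ge q^{2dt}\sqrt{c/8}>2q^{dt},
\]
although the window is not exceptional. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
We first derive from regularity a bound in $L^2$.

\begin{claim}\label{claim:local}
Let $\dim D+\dim E\le d$. The mean of $|\Lambda_{D,E}f|^2$ is $o(1)$ on every $(D,E)$-zoom, uniformly in $D$, $E$ and the zoom. In particular, $\Inf(f)=o(1)$.
\end{claim}

\begin{poc}
Write $\Lambda=\Lambda_{D,E}$, and let $Z$ be a $(D,E)$-zoom. If $\Lambda$ keeps $\chi_A$, then $\rk\bar A<\rk A$. So $\Lambda f$ has degree at most $d-1$ on $Z$, and it is bounded by $C$. A zoom of order at most $(d-1)^2$ inside $Z$ is a $(D',E')$-zoom of order at most $d^2$ in $G$. Since $\Lambda$ kills constants, Lemma~\ref{lem:mult} gives
\[
P_{D',E'}\Lambda f=\Lambda(P_{D',E'}f-\E f)=o(1).
\]
Thus, on $Z$, the function $\Lambda f$ has mean $o(1)$ and is $((d-1)^2,o(1))$-regular. By assumption, its variance there is $o(1)$. The statement about influences is the case $\dim D+\dim E=1$.
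\end{poc}

From now on, $p\ge4$ is a power of two.

\begin{claim}\label{claim:flat}
For fixed $m$ and $B\in\Mat_m$ of rank $d$, we have $\E|\widehat g(B)|^p\le C_p\,q^{-dmp}+o(1)$. The constant $C_p$ does not depend on $m$.
\end{claim}

\begin{poc}
Fix $S$ and $R$, and regard $h=\widehat g(B)$ as a function of $M$. It has degree at most $d$, and
\[
\|h\|_2^2=e(S,R):=\sum_{SAR=B}|\widehat f(A)|^2.
\]
Consider a $(D,E)$-zoom of order at most $d$, and write $\Lambda=\Lambda_{D,E}$. The function $h(M)=\E_Xf(M+RXS)\overline{\chi_B(X)}$ is an average of translates of $f$ with unimodular weights. By Claim~\ref{claim:local}, $\Lambda h$ has mean square $o(1)$ on the zoom.

For a character $\chi_A$ of $h-\Lambda h$, the spaces $\col A$ and $\row A$ map bijectively onto $\col\bar A$ and $\row\bar A$. Given $\bar A$, there are at most $q^{d^2}$ choices for these two spaces, and they determine $A$. By Cauchy--Schwarz, $h-\Lambda h$ has mean square at most $q^{d^2}e(S,R)$ on the zoom. Lemma~\ref{lem:hyper} now yields
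\[
\E_M|h|^p\le C_p\,e(S,R)^{r}+o(1),\qquad r=p/2.
\]

Expand $e(S,R)^r$ as a sum over $(A_1,\dots,A_r)$. If the spaces $\col A_i$ are independent and so are the spaces $\row A_i$, then the events $SA_iR=B$ are independent. By \eqref{eq:hit}, these tuples contribute at most $C_pq^{-2dmr}$ to the expectation. In any other tuple, some $\col A_i$ or $\row A_i$ contains one of the at most $q^{dr}$ nonzero vectors spanned by the corresponding earlier spaces. These tuples contribute at most $C_p\Inf(f)=o(1)$.
\end{poc}

By invariance, we may assume that $\mathcal P$ is the standard pattern. Put $n=d+t$. For every $m\ge n$, define
\[
H_m=q^{d(m-n)}\sum_{B\in\mathcal P}\widehat g(B),
\]
where $g$ is a random $m$-window. We must show that $\PP(|H_m|>2)=o(1)$.

\begin{claim}\label{claim:poly}
For each $f$, there is a polynomial $Q$ of degree at most $dp$ such that $\E|H_m|^p=Q(q^m)$ for all $m\ge n$.
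\end{claim}

\begin{poc}
Expand $|H_m|^p$ using \eqref{eq:window}, and average over $M$. The result is $q^{dp(m-n)}$ times a linear combination, with coefficients independent of $m$, of the probabilities
\[
\PP(SA_iR=B_i\text{ for }i=1,\dots,p).
\]
Here $B_i\in\mathcal P$, each $A_i$ has rank $d$, and $\sum_i\pm A_i=0$ with half of the signs negative.

Let $V_1=\sum_i\col A_i$ and $V_2=\sum_i\row A_i$. The event depends only on the restrictions of $S$ to $V_1$ and of $R^*$ to $V_2$. Since $A_i$ and $B_i$ have the same rank, it forces $S(\col A_i)=\col B_i$ and $R^*(\row A_i)=\row B_i$. So both restrictions take values in the span of the first $n$ coordinate vectors. The number $N$ of admissible pairs of restrictions is therefore independent of $m$, and the probability equals $Nq^{-m(\dim V_1+\dim V_2)}$.

It remains to check that $\dim V_1+\dim V_2\le dp$. Factorise each $\pm A_i$ through $\F^d$. Together, the factors give maps $\beta\colon W\to\F^{dp}$ and $\alpha\colon\F^{dp}\to U$ with $\alpha\beta=0$. Their ranks are $\dim V_2$ and $\dim V_1$, which proves the inequality.
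\end{poc}

For $m=n$, the pattern contains every matrix of rank at most $d$ whose top left $d\times d$ block is the identity. Since $g$ has degree at most $d$, we get
\[
H_n=\E_{Y\in\Mat_d}\,g(Y\oplus0)\,\psi(-\tr Y),
\]
and so $0\le Q(q^n)\le1$.

On the other hand, Claim~\ref{claim:flat} gives $0\le Q(q^m)\le C_{p,t}+o(1)$ for each fixed $m\ge n$. By interpolation, the coefficients of $Q$ remain bounded along the sequence. Any limit of these polynomials is bounded by $C_{p,t}$ at all the points $q^m$, and so it is constant. Hence $\E|H_m|^p\le1+o(1)$ for each fixed $m$. This gives $\PP(|H_m|>2)\le2^{-p}+o(1)$, and $p$ can be taken arbitrarily large.
\end{proof}

\section{Functions with small influences}\label{sec:influences}

Regularity is a condition on every zoom, and it can be spoiled by a very rare event. We now replace it by a condition on influences, and allow a little weight above rank $d$. Throughout this section, $d\ge1$.

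\begin{proposition}\label{prop:influence}
For every $\sigma>0$ there is $\tau>0$ such that every $f\colon G\to[-1,1]$ with $w_{>d}(f)\le\tau$ and $\Inf(f)\le\tau$ has $\Var f\le\sigma$.
\end{proposition}

The proof needs two lemmas. The first shows that heavy points are rare, and the second that a random window then misses their effect.

\begin{lemma}\label{lem:rare}
For every $\delta>0$ there is $K$ with the following property. If $m\ge2$ and $f\colon\Mat_m\to[-1,1]$ has degree at most $d$, then the proportion of $\delta$-heavy points is at most $m^K\Inf(f)$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $\theta>0$, and let $t$ be sufficiently large in terms of $\theta$. There is $\delta>0$ with the following property. If $f\colon G\to[-1,1]$ has degree at most $d$, and the proportion of $\delta$-heavy points is at most $\delta$, then a random $t$-window of $f$ is $(d^2,\theta)$-regular with probability at least $1-\theta$.
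\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:influence} assuming Lemmas~\ref{lem:rare} and~\ref{lem:sample}]
We first find $K'$ such that, for all $m\ge2$ and all $h\colon\Mat_m\to[-1,1]$ of degree at most $d$,
\begin{equation}\label{eq:polyinf}
\Inf(h)\le m^{-K'}\quad\Longrightarrow\quad\Var h\le\sigma/8.
\end{equation}
Choose $\theta\le\sigma/24$ so that, by Proposition~\ref{prop:regular}, $(d^2,\theta)$-regularity implies variance at most $\sigma/24$. Take $t$ and $\delta$ from Lemma~\ref{lem:sample}, with $2q^{-t}\le\sigma/24$. By Lemma~\ref{lem:rare}, for large $K'$ the proportion of $\delta$-heavy points of $h$ is at most $\delta$. A random $t$-window of $h$ then has expected variance at most $\sigma/12$. Now Lemma~\ref{lem:window}(i) gives \eqref{eq:polyinf}.

Next, choose $m$ large, with $q^{-m/4}\le m^{-K'}$, and put $\tau=q^{-2m^2}$. Let $g$ be a random $m$-window of $f$. By Lemma~\ref{lem:window} and Markov's inequality, with probability at least $1-Cq^{-m/2}$ we have
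\[
w_{>d}(g)\le q^{-m^2}\qquad\text{and}\qquad\Inf(g)\le q^{-m/4}.
\]
The domain of $g$ has $q^{m^2}$ points, so the first bound gives $\|g-g^{\le d}\|_\infty\le1$. Hence \eqref{eq:polyinf} applies to $h=g^{\le d}/2$, and $\Var g\le\sigma/2+q^{-m^2}$. By Lemma~\ref{lem:window}(i), $\Var f\le\sigma/2+Cq^{-m/2}\le\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Call $(M,D,E)$ a heavy triple if $(D,E)\ne(0,0)$ and $|L_{D,E}f(M)|\ge\delta$. By Fact~\ref{fact}, this forces $\dim D,\dim E\le d$. By Lemma~\ref{lem:l2}, there is $r=r(q,d,\delta)$ such that no point belongs to $r$ heavy triples.

Call a family of heavy triples \emph{free} if, among any $r$ or fewer of them, the spaces $D$ are independent and so are the spaces $E$. Let $(M_i,D_i,E_i)$, $i=1,\dots,N$, be a maximal free family. Say that $i$ and $j$ are \emph{compatible} if $\xi(M_i-M_j)u=0$ for all $(u,\xi)$ in $D_i\times E_j$ and in $D_j\times E_i$.

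Suppose that $r$ indices are pairwise compatible. Prescribe the columns on each $D_i$ and the rows on each $E_i$ according to $M_i$. By freeness these prescriptions extend linearly, and by compatibility the rows agree with the columns. So some $M$ lies in all $r$ zooms $M_i+G_{D_i,E_i}$, contrary to the choice of $r$.

Fix spanning sets $u_{i1},\dots,u_{id}$ of $D_i$ and $\xi_{i1},\dots,\xi_{id}$ of $E_i$. For $a,b\le d$, the $N\times N$ matrix
\[
x_{ab}(i,j)=\xi_{jb}(M_iu_{ia})-(\xi_{jb}M_j)u_{ia}
\]
has rank at most $2m$ over $\F$. The indicator matrix of compatibility has entries
\[
\prod_{a,b}\big(1-x_{ab}(i,j)^{q-1}\big)\big(1-x_{ab}(j,i)^{q-1}\big),
\]
so its rank is at most $\rho=(1+(2m)^{q-1})^{2d^2}$. Its diagonal entries are $1$, so there are at most $\rho$ pairwise incompatible indices. The Erd\H{o}s--Szekeres bound for Ramsey numbers gives $N\le(\rho+1)^r$.

By maximality, in every heavy triple either $D$ contains a nonzero vector from a sum of at most $r$ spaces $D_i$, or $E$ contains a nonzero vector from a sum of at most $r$ spaces $E_i$. There are at most $2(N+1)^rq^{dr}$ such vectors. For each such $u\in U$, Fact~\ref{fact} gives
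\[
\PP_M\big(\text{some }(M,D,E)\text{ with }u\in D\text{ is heavy}\big)\le\delta^{-2}\sum_{D\ni u,\ E}\|L_{D,E}f\|_2^2\le C\delta^{-2}\Inf_u(f).
\]
The same holds for rows, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Put $s=d^2$ and $\delta=q^{-4st}$, and fix a power of two $p\ge8s$.

\begin{claim}\label{claim:conc}
Suppose that $M$ is not $\delta$-heavy and that $a,b\ge t-s$. For independent uniform maps $S\colon U\to\F^a$ and $T\colon W^*\to\F^b$, let $F(S,T)=P_{\ker S,\ker T}f(M)-\E f$. Then $\E|F|^p\le Cq^{-tp/2}$.
\end{claim}

\begin{poc}
Regard $S$ and $T$ as the diagonal blocks of an element of $\Hom(U\oplus W^*,\F^a\oplus\F^b)$. By \eqref{eq:lattice}, $F$ has degree at most $2d$ on this space. By Lemma~\ref{lem:hyper}, it suffices to show that $F$ has mean square at most $Cq^{-t}$ on each zoom of order at most $2d$.

Such a zoom splits into pieces on which the off-diagonal blocks are fixed, and $S$ and $T$ range independently over zooms of order at most $2d$. Suppose that the zoom of $S$ fixes its restriction to $D_1\le U$, together with some rows. We may change the basis of $\F^a$ so that, given the first $2d$ rows of $S$, the other $a'=a-2d$ rows are independent uniform functionals vanishing on $D_1$. Treat $T$ in the same way, with a subspace $E_1\le W^*$ and $b'=b-2d$ remaining rows. Condition on the first $2d$ rows of both maps.

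The remaining rows of $S$ all vanish on $D+D'$ with probability $q^{-a'j}$, where $j=\dim((D+D'+D_1)/D_1)$. So \eqref{eq:lattice} shows that $\E F^2=\varphi(q^{-a'},q^{-b'})$, for a polynomial $\varphi$ of degree at most $2d$ in each variable. The same polynomial gives $\E F^2$ for any numbers $a',b'\ge0$ of remaining rows. As $|F|\le2$, its coefficients are at most $C$ in absolute value.

The constant term of $\varphi$ is the square of a sum of values $L_{D,E}f(M)$ with $D\le D_1$, $E\le E_1$ and $(D,E)\neq(0,0)$. There are at most $C$ of these, each smaller than $\delta$ in absolute value. Hence $\E F^2\le C\delta^2+Cq^{-t}\le Cq^{-t}$.
\end{poc}

Let $g(X)=f(M+RXS)$ be a random $t$-window. Fix a zoom in $\Mat_t$ of order at most $s$, with directions $(D_0,E_0)$ and base point $X_0$. The mean of $g$ on this zoom is $P_{\ker S',\ker T'}f(M')$. Here $M'=M+RX_0S$, the map $S'$ is $S$ followed by the quotient by $D_0$, and $T'$ is the transpose of the restriction of $R$ to $E_0^\perp$. These three objects are independent and uniform. By Claim~\ref{claim:conc}, the mean differs from $\E f$ by more than $\theta/2$ with probability at most
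\[
\delta+C_\theta\,q^{-tp/2}\le C_\theta\,q^{-4st}.
\]
There are at most $q^{3st}$ zooms of order at most $s$ in $\Mat_t$, including $\Mat_t$ itself. For large $t$, the lemma follows from a union bound.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

We give the construction for Proposition~\ref{prop:sink} first, and then prove the two theorems.

\subsection{Functions that need deep trees}
The construction is a matrix version of the sink function of Chattopadhyay, Mande and Sherif \cite{CMS20}. Related sums of pairwise disjoint terms of degree two on Grassmann graphs appear in \cite{FLM26,FI26}.

\begin{proof}[Proof of Proposition~\ref{prop:sink}]
Erd\H{o}s \cite{Erd63} shows that, for some $s=(1-o(1))\log_2n$, there is a tournament on $\{1,\dots,n\}$ in which every set of at most $s$ vertices is dominated by a vertex outside it. Define
\[
f=\sum_{j=1}^nf_j,\qquad f_j(M)=\one[M_{ij}=1\text{ for all }i\to j]\cdot\one[M_{jl}=0\text{ for all }j\to l].
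\]
Each $f_j$ is a function of one column times a function of one row, so $f$ has degree at most two. If $i\to j$, then $f_i$ and $f_j$ require different values of $M_{ij}$. Hence $f$ is Boolean. Every vertex has an in-neighbour, so $f(0)=0$.

Suppose that a tree of depth at most $s$ computes $f$. Following the input $0$, we find that $f$ vanishes on some $G_{D,E}$ with $\dim D+\dim E\le s$. Choose a set $I$ of $\dim E$ coordinates on which $E$ restricts bijectively. Let $j$ dominate $I\cup\{i:e_i\in D\}$.

Since $e_j\notin D$, there is a functional $\eta$ that vanishes on $D$ and has $\eta(e_j)=1$. The coordinates of a vector of $E^\perp$ can be prescribed freely outside $I$. As $j$ and its in-neighbours lie outside $I$, there is $w\in E^\perp$ with $w_j=0$ and $w_i=1$ for all $i\to j$. Then $w\otimes\eta\in G_{D,E}$ and $f_j(w\otimes\eta)=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
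Here $d=1$. We abbreviate $P_{\langle u\rangle,0}$ to $P_u$ and $P_{0,\langle\xi\rangle}$ to $P_\xi$.

\begin{lemma}\label{lem:gap}
There is $\delta=\delta(q)>0$ with the following property. Let $h\colon G\to\{-1,0,1\}$ have degree at most one and mean zero. If $\|P_uh\|_\infty\le2\delta$ and $\|P_\xi h\|_\infty\le2\delta$ for all nonzero $u$ and $\xi$, then $h=0$.
\end{lemma}

\begin{proof}
Comparing Fourier coefficients gives $P_{\langle u\rangle,\langle\xi\rangle}h=P_uh+P_\xi h-P_uP_\xi h$. If $\dim D=2$, then $P_{D,0}h=\sum P_uh$, summed over the $q+1$ lines $\langle u\rangle\le D$, and similarly for rows. So the mean of $h$ on any zoom of order at most two is at most $C\delta$ in absolute value.

It follows that $h$ is $(1,C\delta)$-regular on every zoom of order at most one. Given $\eps>0$, Proposition~\ref{prop:regular} shows that for small $\delta$ the mean of $h^2$ on each such zoom is at most $\eps$. By Lemma~\ref{lem:hyper},
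\[
\|h\|_2^2=\|h\|_4^4\le C\eps\|h\|_2^2.
\]
Taking $\eps<1/C$ gives $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $\delta$ from Lemma~\ref{lem:gap}. Let $D$ be spanned by the vectors $u$ with $\|P_uf-\E f\|_\infty>\delta$, and define $E\le W^*$ in the same way.

Choose a basis $u_1,\dots,u_r$ of $D$ among these vectors. The value $L_{\langle u_i\rangle,0}f(M)=P_{u_i}f(M)-\E f$ depends only on $Mu_i$, and the columns $Mu_i$ can be prescribed independently. So there is an $M$ at which all $r$ values exceed $\delta$ in absolute value. Lemma~\ref{lem:l2} gives $\dim D\le C\delta^{-2}$, and likewise $\dim E\le C\delta^{-2}$.

Now let $B\in G_{D,E}$ and $h(M)=f(M+B)-f(M)$. If $u\in D$, then $Bu=0$ and so $P_uh=0$. If $u\notin D$, then $\|P_uh\|_\infty\le2\delta$ by the definition of $D$. The same holds for rows. By Lemma~\ref{lem:gap}, $h=0$. Thus $f$ is constant on every $(D,E)$-zoom, as required.
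\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
We use the standard energy increment argument for decision trees, with Proposition~\ref{prop:influence} at the leaves.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\tau$ from Proposition~\ref{prop:influence} with $\sigma=\eps/6$. Put $K=\lceil6/(\eps\tau)\rceil$ and $\delta=\eps\tau/6$. Each node of the tree corresponds to a zoom $Z$. Let $f_Z$ be the restriction of $f$ to $Z$. If $Z$ has depth less than $K$ and $\Inf(f_Z)>\tau$, query a row or column whose influence on $f_Z$ exceeds $\tau$. Otherwise, make $Z$ a leaf with label $\E f_Z$.

For a function $h$ with values in $[-1,1]$, let
\[
\Phi(h)=\sum_Aq^{-\rk A}|\widehat h(A)|^2\in[0,1].
\]
Suppose that we query the column $u$, and let $h'$ be the restriction of $h$ to a random answer. Averaged over the answer, the Fourier weight of $h'$ at $\bar A$ is the total weight of $h$ on the matrices $A$ that induce $\bar A$. The rank of $\bar A$ is $\rk A-1$ if $u\in\col A$, and $\rk A$ otherwise. Therefore
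\[
\E\,\Phi(h')=\Phi(h)+(q-1)\Inf_u(h)\qquad\text{and}\qquad\E\,w_{>d}(h')\le w_{>d}(h).
\]
The same holds for a row query.

By the first identity, a random input makes at most $1/\tau$ queries in expectation. So it reaches depth $K$ with probability at most $\eps/6$. By the second inequality, it reaches a leaf with $w_{>d}(f_Z)>\tau$ with probability at most $\delta/\tau=\eps/6$. At every other leaf, Proposition~\ref{prop:influence} gives $\Var f_Z\le\eps/6$. Hence the tree $T$ satisfies $\|f-T\|_2^2=\E\Var f_Z\le\eps/2$.

If $f$ is Boolean, round each label $\mu$ to the nearer of $0$ and $1$. Since $\min\{\mu,1-\mu\}\le2\mu(1-\mu)$, this at most doubles the error.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CL82} P.~J. Cameron and R.~A. Liebler, Tactical decompositions and orbits of projective groups, \emph{Linear Algebra Appl.} 46 (1982), 91--102.
\bibitem{CMS20} A. Chattopadhyay, N.~S. Mande and S. Sherif, The log-approximate-rank conjecture is false, \emph{J. ACM} 67 (2020).
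\bibitem{DFLLV21} N. Dafni, Y. Filmus, N. Lifshitz, N. Lindzey and M. Vinyals, Complexity measures on the symmetric group and beyond, \emph{Proc. ITCS}, 2021.
\bibitem{DFKO07} I. Dinur, E. Friedgut, G. Kindler and R. O'Donnell, On the Fourier tails of bounded functions over the discrete cube, \emph{Israel J. Math.} 160 (2007), 389--412.
\bibitem{EKL23} D. Ellis, G. Kindler and N. Lifshitz, An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games, \emph{Proc. STOC}, 2023.
\bibitem{Erd63} P. Erd\H{o}s, On a problem in graph theory, \emph{Math. Gaz.} 47 (1963), 220--223.
\bibitem{EvKL24} S. Evra, G. Kindler and N. Lifshitz, Polynomial Bogolyubov for special linear groups via tensor rank, arXiv:2404.00641.
\bibitem{Fil23} Y. Filmus, Junta threshold for low degree Boolean functions on the slice, \emph{Electron. J. Combin.} 30 (2023).
\bibitem{FI19} Y. Filmus and F. Ihringer, Boolean degree 1 functions on some classical association schemes, \emph{J. Combin. Theory Ser. A} 162 (2019), 241--270.
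\bibitem{FI19b} Y. Filmus and F. Ihringer, Boolean constant degree functions on the slice are juntas, \emph{Discrete Math.} 342 (2019).
\bibitem{FI26} Y. Filmus and F. Ihringer, The structure of low degree Boolean functions on Grassmann graphs, arXiv:2612.11396.
\bibitem{FLM26} Y. Filmus, A. Li and D. Minzer, An FKN theorem for the binary Grassmann scheme, arXiv:2608.11320.
\bibitem{FK91} H. Furstenberg and Y. Katznelson, A density version of the Hales--Jewett theorem, \emph{J. Anal. Math.} 57 (1991), 64--119.
\bibitem{Guo21} J. Guo, Cameron--Liebler sets in bilinear forms graphs, \emph{Des. Codes Cryptogr.} 89 (2021).
\bibitem{Ihr24} F. Ihringer, The classification of Boolean degree 1 functions in high-dimensional finite vector spaces, arXiv:2312.03975.
\bibitem{KS02} G. Kindler and S. Safra, Noise-resistant Boolean functions are juntas, manuscript.
\bibitem{LTY25} D. Luong-Le, T. Tran and D. Yang, Relative discrepancy of hypergraphs, arXiv preprint, June 2025.
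\bibitem{NS94} N. Nisan and M. Szegedy, On the degree of Boolean functions as real polynomials, \emph{Comput. Complexity} 4 (1994), 301--313.
\bibitem{Pol12} D.~H.~J. Polymath, A new proof of the density Hales--Jewett theorem, \emph{Ann. of Math.} 175 (2012), 1283--1327.
\end{thebibliography}

\end{document}
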